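\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,geometry}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\step}[2]{\par\medskip\noindent{\bf Step #1} --- #2\par\nopagebreak\noindent\ignorespaces}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\title{A short proof of the extended normal form theorems for one-dimensional border-collision bifurcations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Glendinning and Simpson showed that, near a border-collision bifurcation involving only fixed points and period-two orbits, a one-dimensional map is differentiably conjugate on each basin to the piecewise-linear normal form with one quadratic term added. Their proof uses ten separate constructions. We give a short, self-contained proof of all three of their theorems. If the target of a conjugacy is piecewise-linear, then the logarithm of the derivative of the conjugacy obeys a linear equation, which can be solved by summing along orbits. In this way a map and its normal form are reduced to the same piecewise-linear map on each basin. The coefficients of the normal form are obtained in closed form, and two derivatives suffice where three were previously assumed.
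\end{abstract}

\section{Introduction}
\label{sec:intro}

A normal form stands in for a whole class of dynamical systems, and how much it says about them depends on the regularity of the change of coordinates. A homeomorphism preserves the arrangement of orbits, while a diffeomorphism also preserves rates of convergence and divergence. For the simplest border-collision bifurcations, Glendinning and Simpson \cite{GlSi24} found a normal form that is valid in the second sense, even though the maps involved are not differentiable. Here we show that their results all follow from one linear equation.

The maps in question are continuous and have the form
\begin{equation}
f(x;\mu) = \begin{cases} f_L(x;\mu), & x \le 0, \\ f_R(x;\mu), & x \ge 0, \end{cases}
\label{eq:f}
\end{equation}
with smooth pieces $f_L$ and $f_R$. A border-collision bifurcation takes place when a fixed point meets $x=0$ as $\mu$ varies \cite{DiBu08,NuYo95}. The \emph{extended normal form} is
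\begin{equation}
g(y;\nu,s_L,s_R,t) = \begin{cases} \nu + s_L y + t y^2, & y \le 0, \\ \nu + s_R y, & y \ge 0. \end{cases}
\label{eq:g}
\end{equation}
Its coefficients are chosen so that $f$ and $g$ share their stability multipliers and their \emph{slope ratio}, meaning the left derivative at $0$ divided by the right derivative. The form \eqref{eq:g} and this matching principle are due to Glendinning and Simpson. They build on the same authors' theory for smooth maps \cite{GlSi23}, and one case was announced in \cite{GlSi23b}.

The only earlier proof we know of is that of \cite{GlSi24}. It starts from Sternberg's linearisation theorem \cite{St57} and enlarges the domain of the conjugacy one interval at a time, in the manner of Belitskii \cite{Be86}. The order in which intervals are added depends on the signs of the slopes and on the periodic orbits present, which leads to ten constructions. Further estimates on iterates are then needed to control the size of the image.

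We construct the derivative of the conjugacy instead. Suppose $H$ is increasing, fixes $0$, and conjugates $f$ to a \emph{piecewise-linear} map with slopes $\sigma_L$ and $\sigma_R$. By the chain rule, $\phi = \log H'$ satisfies
\begin{equation}
\phi(x) - \phi(f(x)) = \log \frac{f_Z'(x)}{\sigma_Z},
\label{eq:idea}
\end{equation}
where $Z \in \{L,R\}$ is the side of $0$ on which $x$ lies. The right-hand side does not involve $H$. It is Lipschitz across $x=0$ if the slope ratios match, and it vanishes at a fixed point if the multipliers match. Its sum along orbits then converges on the entire basin of the fixed point, however these orbits move between the two sides, and one integration gives $H$. To deal with the quadratic term we apply this argument twice, to $f$ and to $g$, and arrive at the same piecewise-linear map. Different basins use different piecewise-linear maps.

The tool itself is classical. For smooth maps the series solving \eqref{eq:idea} is the logarithm of the product formula for the derivative of the Koenigs linearisation \cite{Ko84}, see \cite[\S5]{OFRo11} and \cite[\S2]{AlAl20}. Cohomological equations for $\log H'$ are also standard for circle maps \cite{He79}, and Cunha and Smania \cite{CuSm14} use them, together with piecewise-affine models, for circle maps with breaks. Our contribution is to show that this tool replaces all the constructions and estimates of \cite{GlSi24}. None of the results just cited is used below. We need only calculus, the contraction mapping theorem, and the implicit function theorem.

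The three theorems are stated in \S\ref{sec:results}. In \S\ref{sec:conj} we solve \eqref{eq:idea} and obtain the conjugacies, and in \S\ref{sec:matching} we choose the coefficients in \eqref{eq:g} and prove the theorems. Some closing comments are collected in \S\ref{sec:disc}.

\section{Main results}
\label{sec:results}

We use the same notion of equivalence as \cite{GlSi24}.

\begin{definition}
Let $U, V \subset \R$ be open. A \emph{differentiable conjugacy} $U \to V$ from $f$ to $g$ is a $C^1$ diffeomorphism $h : U \to V$ such that $h(f(x)) = g(h(x))$ whenever $x$ and $f(x)$ belong to $U$.
\end{definition}

In all three theorems $f$ has the form \eqref{eq:f}, where $f_L$ and $f_R$ are $C^2$ on a neighbourhood of $(x;\mu) = (0;0)$ and $f_L(0;\mu) = f_R(0;\mu)$. We write
\begin{equation}
\nu(\mu) = f(0;\mu), \qquad
a_L = \frac{\partial f_L}{\partial x}(0;0), \qquad
a_R = \frac{\partial f_R}{\partial x}(0;0),
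\end{equation}
and assume
\begin{equation}
\nu(0) = 0, \qquad \beta = \nu'(0) > 0.
\end{equation}
By a \emph{fitted normal form} we mean a family $\tilde g(y;\mu) = g(y;\nu(\mu),s_L(\mu),s_R(\mu),t(\mu))$ in which $s_L$, $s_R$, and $t$ are continuous near $\mu = 0$, with $s_L = a_L + O(\mu)$ and $s_R = a_R + O(\mu)$. Its pieces are denoted $g_L$ and $g_R$.

The theorems also control the neighbourhoods on which the conjugacies exist. We say that a statement holds \emph{locally} if there are constants $C, p_0 > 0$ such that, whenever $0 < p < p_0$ and $|\mu| < p^2$, it holds with $N = (-p,p)$ and some $M(\mu) = (q^-,q^+)$ satisfying
\begin{equation}
|q^\pm \mp p| \le C p^2.
\label{eq:bound}
\end{equation}
Given $\delta > 0$, we can take $p < \min(p_0,\delta/C)$ and $\mu_0 = p^2$ to get $(1-\delta)p < |q^\pm| < (1+\delta)p$ for all $\mu \in (-\mu_0,\mu_0)$, which is the bound stated in \cite{GlSi24}.

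In the first theorem a single fixed point passes through $x=0$.

\begin{theorem}[Trivial case]
Suppose $(a_L-1)(a_R-1) > 0$, $(a_L+1)(a_R+1) > 0$, and $a_L a_R \ne 0$. Then there is a fitted normal form $\tilde g$ with $t \equiv 0$ such that, locally, there is a differentiable conjugacy $N \to M(\mu)$ from $f$ to $\tilde g$.
\label{th:trivial}
\end{theorem}

In the second theorem two fixed points exist for $\mu > 0$. We call them $x_L < 0 < x_R$ for $f$, and $y_L < 0 < y_R$ for $\tilde g$.

\begin{theorem}[Saddle-node-like case]
Suppose $a_L > 1$ and $0 < |a_R| < 1$. Then there is a fitted normal form $\tilde g$ such that, locally, there are differentiable conjugacies from $f$ to $\tilde g$ as follows:
\begin{enumerate}
\item $N \to M(\mu)$, if $\mu \le 0$;
\item $(x_L,p) \to (y_L,q^+)$ and $(-p,x_R) \to (q^-,y_R)$, if $\mu > 0$ and $a_R > 0$;
\item $(x_L,f_R^{-1}(x_L)) \to (y_L,g_R^{-1}(y_L))$ and $(-p,0) \to (q^-,0)$, if $\mu > 0$ and $a_R < 0$.
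\end{enumerate}
\label{th:sn}
\end{theorem}

The domains in (ii) are the basin of attraction of $x_R$ and the basin of repulsion of $x_L$ within $N$. In the third theorem, for $\mu > 0$ the map $f$ has an unstable fixed point $x_R$ and a stable period-two orbit $u_L < 0 < u_R$. Their counterparts for $\tilde g$ are $y_R$ and $v_L < 0 < v_R$.

\begin{theorem}[Period-doubling-like case]
Suppose $a_R < -1$ and $\frac{1}{a_R} < a_L < 0$. Then there is a fitted normal form $\tilde g$ such that, locally, there are differentiable conjugacies from $f$ to $\tilde g$ as follows:
\begin{enumerate}
\item $N \to M(\mu)$, if $\mu \le 0$;
\item $(u_L,u_R) \to (v_L,v_R)$ and $N \setminus \{x_R\} \to M(\mu) \setminus \{y_R\}$, if $\mu > 0$.
\end{enumerate}
\label{th:pd}
\end{theorem}

Here the domains in (ii) are the basin of repulsion of the fixed point and the basin of attraction of the period-two orbit. These three results contain Theorems 2.1--2.3 of \cite{GlSi24}, where the last two are stated for piecewise-$C^3$ maps.

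\section{Differentiable conjugacies to piecewise-linear maps}
\label{sec:conj}

The maps in this section are defined on all of $\R$. They depend on a small parameter $\mu$, possibly restricted to one sign, which we omit from the notation. No regularity in $\mu$ is needed, but \emph{all constants are independent of $\mu$}. This applies to the words bounded, Lipschitz, and contraction, and to big-O notation. We write $\R_L = (-\infty,0]$ and $\R_R = [0,\infty)$, and use $Z$ for either $L$ or $R$.

\begin{definition}
A \emph{kinked map} is a map $F : \R \to \R$ equal to $F_L$ on $\R_L$ and $F_R$ on $\R_R$, where $F_L$ and $F_R$ are $C^1$ diffeomorphisms of $\R$, $F_L(0) = F_R(0) = O(\mu)$, and $\log|F_L'|$ and $\log|F_R'|$ are bounded and Lipschitz.
\end{definition}

For a kinked map $F$ and a number $c$, define
\begin{equation}
\kappa(x) = \log \frac{F_Z'(x)}{F_Z'(0)}, \qquad
\ell(x) = F(0) + e^c F_Z'(0)\, x, \qquad \text{for $x \in \R_Z$}.
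\label{eq:kappa}
\end{equation}
Both pieces of $\kappa$ vanish at $0$, so $\kappa$ is Lipschitz on $\R$. The piecewise-linear map $\ell$ has the same slope ratio as $F$, and with $\ell$ as the target \eqref{eq:idea} becomes
\begin{equation}
\phi - \phi \circ F = \kappa - c.
\label{eq:coh}
\end{equation}

We call an increasing diffeomorphism $h$ with $h(0) = 0$ \emph{near-identity on $\R_Z$} if it is defined and satisfies $h'(x) = 1 + O(|x| + |\mu|)$ for all $x \in \R_Z$ in a fixed neighbourhood of $0$. In this case $\frac12 \le h' \le 2$ for small $x \in \R_Z$ and small $\mu$, so by the chain rule the property passes to inverses and compositions.

\subsection{From the linear equation to a conjugacy}

\begin{lemma}[integration]
Let $F$ be a kinked map and $B$ be an open interval with $0 \in B$ and $F^{-1}(B) = B$. Suppose \eqref{eq:coh} has a continuous solution $\phi$ on $B$. Then there is an increasing diffeomorphism $H$ from $B$ onto an open interval $V$ such that
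\[
H(0) = 0, \qquad H \circ F = \ell \circ H, \qquad \ell^{-1}(V) = V.
\]
If $\phi$ is Lipschitz on an interval containing $\R_Z$ and $F(0)$, then $H$ is near-identity on $\R_Z$.
\label{le:int}
\end{lemma}

\begin{proof}
Write $b = F(0)$ and $\sigma_Z = e^c F_Z'(0)$, and let
\[
H(x) = \int_0^x e^{\phi(z)} \,dz.
\]
By adding a constant to $\phi$ we arrange that $H(b) = b$ if $b \ne 0$, and that $\phi(0) = 0$ if $b = 0$. By the mean value theorem $\phi$ then vanishes at some point between $0$ and $b$. Since $b = O(\mu)$, this gives the last assertion. For non-zero $x \in B \cap \R_Z$, \eqref{eq:coh} gives
\[
(H \circ F)'(x) = e^{\phi(F(x)) + \kappa(x)} F_Z'(0) = \sigma_Z H'(x).
\]
Integrating from $0$ yields $H(F(x)) = b + \sigma_Z H(x)$, and this is $\ell(H(x))$ because $H(x) \in \R_Z$.

In particular $\ell(V) \subset V$. Conversely suppose $y \in \R_Z$ and $\ell(y) = H(w)$ with $w \in B$. Then $H(w) - H(b) = \sigma_Z y$, so $w - b$ has the sign of $\sigma_Z y$, and so $x = F_Z^{-1}(w)$ lies in $\R_Z$. Thus $F(x) = w$, whence $x \in B$ and $\ell(H(x)) = \ell(y)$. As $\ell$ is injective on $\R_Z$, we have $y = H(x) \in V$.
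\end{proof}

Every solution of \eqref{eq:coh} that we need comes from the following observation.

\begin{lemma}[summation]
Let $T$ be a Lipschitz map of a closed interval $J$ into itself such that $T^2$ is a contraction. If $\psi$ is Lipschitz on $J$ and vanishes at the fixed point of $T$, then $\sum_{n \ge 0} \psi \circ T^n$ converges on $J$ to a Lipschitz function.
\label{le:sum}
\end{lemma}

\begin{proof}
The terms vanish at the fixed point and their Lipschitz constants decay geometrically.
\end{proof}

\subsection{Basins of fixed points}

To treat attraction and repulsion together, let $T$ denote either $F$ or, when $F$ is invertible, $F^{-1}$.

\begin{definition}
A \emph{core} for $T$ is a closed interval $J$, possibly unbounded, that contains $0$ and $F(0)$, satisfies $T(J) \subset J$, and on which $T^2$ is a contraction whose fixed point $x^*$ is interior to $J$. The \emph{basin} of $x^*$ is $B = \{ x \in \R \mid T^n(x) \to x^* \}$.
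\end{definition}

Notice that $x^*$ is fixed by $F$, and that $B$ is open, contains $J$, and satisfies $F^{-1}(B) = B$.

\begin{lemma}[one map]
Suppose $T$ has a core $J$ and the basin $B$ is an interval. Let $c = \kappa(x^*)$. Then there is an increasing diffeomorphism $H$ on $B$ with $H(0) = 0$ and $H \circ F = \ell \circ H$. Its image is the basin of $H(x^*)$ under $\ell$ if $T = F$, and under $\ell^{-1}$ if $T = F^{-1}$. It is near-identity on each $\R_Z$ contained in $J$.
\label{le:basin}
\end{lemma}

\begin{proof}
Let
\[
\phi = \sum_{n \ge 0} (\kappa - c) \circ T^n \quad \text{if $T = F$}, \qquad
\phi = -\sum_{n \ge 1} (\kappa - c) \circ T^n \quad \text{if $T = F^{-1}$}.
\]
By Lemma \ref{le:sum}, $\phi$ is Lipschitz on $J$. Each point of $B$ has a neighbourhood that is mapped into $J$ by some iterate of $T$, so the series converges to a continuous function on all of $B$. Shifting the index gives \eqref{eq:coh}, so Lemma \ref{le:int} provides $H : B \to V$.

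By the conjugacy, $V$ is contained in the basin of $H(x^*)$. Conversely, an orbit that converges to $H(x^*)$ enters the open set $V$. It must then have started in $V$, because $y \in V$ if and only if $\ell(y) \in V$.
\end{proof}

\begin{corollary}[two maps]
Let $F$ and $G$ be kinked maps with equal slope ratios and $G(0) = \gamma F(0)$, where $\gamma = 1 + O(\mu)$. Suppose $J$ is a core for both $F$ and $G$, or for both $F^{-1}$ and $G^{-1}$, and that the basins $B_F$ and $B_G$ are intervals. Suppose the fixed points $x^*$ and $y^*$ lie in the same half-line $\R_Z$, with $F_Z'(x^*) = G_Z'(y^*) \ne 1$. Then there is an increasing diffeomorphism $h : B_F \to B_G$ with $h(0) = 0$ and $h \circ F = G \circ h$. It is near-identity on each of $\R_L$ and $\R_R$ that is contained in $J$.
\label{co:two}
\end{corollary}

\begin{proof}
Lemma \ref{le:basin} gives conjugacies $H_F$ and $H_G$ to piecewise-linear maps $\ell_F$ and $\ell_G$. On $\R_Z$ the slope of $\ell_F$ is $e^{\kappa(x^*)} F_Z'(0) = F_Z'(x^*)$, and likewise that of $\ell_G$ is $G_Z'(y^*)$. These agree, and so do the slope ratios, hence $\ell_G(\gamma y) = \gamma \ell_F(y)$ for all $y$. Each of $\ell_F$ and $\ell_G$ has only one fixed point in $\R_Z$, so multiplication by $\gamma$ takes $H_F(x^*)$ and its basin to $H_G(y^*)$ and its basin. Take $h = H_G^{-1} \circ (\gamma H_F)$.
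\end{proof}

\subsection{Before and at a saddle-node-like bifurcation}

For $\mu \le 0$ in Theorem \ref{th:sn} there is no attracting or repelling fixed point. Here we sum backwards on the left and forwards on the right, stopping orbits when they reach $0$.

\begin{lemma}
Let $F$ be a kinked map such that $F(0) \le 0$, $F_L$ is increasing, and $F_L^{-1}$ and $F_R$ are contractions. Let $c = 0$. Then there is a diffeomorphism $H : \R \to \R$, near-identity on $\R_L$ and $\R_R$, with $H \circ F = \ell \circ H$.
\label{le:none}
\end{lemma}

\begin{proof}
Observe that $F(\R_L) \subset \R_L$, and that
\[
S_1(x) = \min\big(F_L^{-1}(x),0\big), \qquad S_2(x) = \max\big(F(x),0\big)
\]
are contractions of $\R$ that fix $0$. By Lemma \ref{le:sum}, $\phi_1 = -\sum_{n \ge 1} \kappa \circ S_1^n$ is Lipschitz on $\R$. For $x \le 0$ we have $S_1(F(x)) = x$, so the Lipschitz function
\[
\psi = \kappa - (\phi_1 - \phi_1 \circ F)
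\]
vanishes on $\R_L$. Thus $\phi_2 = \sum_{n \ge 0} \psi \circ S_2^n$ is also Lipschitz on $\R$ and vanishes on $\R_L$. The latter property gives $\phi_2 \circ F = \phi_2 \circ S_2 = \phi_2 - \psi$. Hence $\phi = \phi_1 + \phi_2$ solves \eqref{eq:coh} on $\R$, and Lemma \ref{le:int} provides $H : \R \to V$.

Under $\ell$ negative points tend to $-\infty$, so the invariant interval $V$ contains $\R_L$. Every other orbit enters $\R_L$ or tends to $0$, and so enters $V$. Since $\ell^{-1}(V) = V$, we have $V = \R$.
\end{proof}

\section{Matching multipliers and slope ratios}
\label{sec:matching}

We now prove the theorems. In each of them $a_Z \ne 1$, so by the implicit function theorem $f_Z$ has a locally unique fixed point $x_Z = \frac{\beta \mu}{1 - a_Z} + O(\mu^2)$. The multipliers and the slope ratio,
\[
\lambda_Z = \frac{\partial f_Z}{\partial x}(x_Z;\mu), \qquad
\rho = \frac{\partial f_L}{\partial x}(0;\mu) \Big/ \frac{\partial f_R}{\partial x}(0;\mu),
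\]
are $C^1$ functions of $\mu$, equal to $a_Z$ and $a_L/a_R$ at $\mu = 0$. For the normal form we use the quadratic formula: the multiplier $m$ of any fixed point of $y \mapsto \alpha_0 + \alpha_1 y + \alpha_2 y^2$ satisfies
\begin{equation}
(m-1)^2 = (\alpha_1 - 1)^2 - 4 \alpha_0 \alpha_2.
\label{eq:quad}
\end{equation}

To apply \S\ref{sec:conj} we extend the maps to $\R$. Fix $\varepsilon > 0$ so that the strict inequalities assumed of $a_L$ and $a_R$ persist when each is changed by at most $\varepsilon$. Fix $r > 0$ so that $\big| \frac{\partial f_Z}{\partial x} - a_Z \big| \le \varepsilon$ for $|x|, |\mu| \le r$. Let $F_Z$ equal $f_Z$ on $[-r,r]$, and continue it along its tangent lines at $\pm r$. This defines a kinked map $F$ with
\begin{equation}
F(0) = \nu, \qquad |F_Z' - a_Z| \le \varepsilon \ \text{ on $\R$}.
\label{eq:slopes}
\end{equation}
After reducing $r$ if necessary, any fitted normal form $\tilde g$ extends in the same way to a kinked map $G$ that also satisfies \eqref{eq:slopes}. The descriptions of cores and basins below use only \eqref{eq:slopes}, so they apply to $G$ as well as to $F$.

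To return to $f$ and $\tilde g$, let $p$ be small and $|\mu| < p^2$. If a conjugacy $h$ from $F$ to $G$ is near-identity on the half-line containing $\pm p$, then
\begin{equation}
q^\pm = h(\pm p) = \pm p + O(p^2),
\label{eq:q}
\end{equation}
which is \eqref{eq:bound}. This is our choice of $q^\pm$ unless stated otherwise. The intervals $N$ and $M(\mu)$ lie in $[-r,r]$, where $F = f$ and $G = \tilde g$. They contain the periodic points and finite basin endpoints met below, as these are $O(\mu)$. So it is enough to find conjugacies from $F$ to $G$ and restrict them to $N$.

\begin{proof}[Proof of Theorem \ref{th:trivial}]
The slopes $a_L$ and $a_R$ belong to the same one of the intervals $(-\infty,-1)$, $(-1,1)$, and $(1,\infty)$. So either $F$ or $F^{-1}$ is a contraction, and has core $\R$. The fixed point $x^*$ is $x_L$ for one sign of $\mu$ and $x_R$ for the other. Hence $s_Z = e^{\kappa(x^*)} F_Z'(0)$ is continuous in $\mu$ and equals $a_Z + O(\mu)$. With these slopes and $t = 0$, the map $\tilde g$ is the map $\ell$ of Lemma \ref{le:basin}, and we take $h = H$.
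\end{proof}

\begin{proof}[Proof of Theorem \ref{th:sn}]~
\step{1}{Choose the coefficients.}
For $\mu > 0$ let
\begin{equation}
s_R = \lambda_R, \qquad s_L = \rho \lambda_R, \qquad
t = \frac{(s_L-1)^2 - (\lambda_L-1)^2}{4 \nu}.
\label{eq:snCoeffs}
\end{equation}
The numerator and denominator of $t$ are $C^1$ and vanish at $\mu = 0$, where the denominator has non-zero derivative. So $t$ has a finite limit $t_0$ as $\mu \to 0^+$. For $\mu \le 0$ let $s_Z = \frac{\partial f_Z}{\partial x}(0;\mu)$ and $t = t_0$. This defines a fitted normal form.

\step{2}{Obtain the conjugacy for $\mu \le 0$.}
Lemma \ref{le:none} gives conjugacies $H_F$ and $H_G$ from $F$ and $G$ to the same map $\ell$. Take $h = H_G^{-1} \circ H_F$.

\step{3}{Obtain the conjugacies for $\mu > 0$.}
By \eqref{eq:snCoeffs} the slope ratios agree, as do the multipliers of $x_R$ and $y_R$. By \eqref{eq:quad} the multiplier $m$ of $y_L$ satisfies $(m-1)^2 = (\lambda_L-1)^2$. Both $m$ and $\lambda_L$ exceed $1$, so they are equal. We can therefore apply Corollary \ref{co:two}, with $\gamma = 1$, to each row of the following table and its counterpart for $G$.
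\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|cccc}
 & T & \text{core} & \text{fixed point} & \text{basin} \\ \hline
a_R > 0 & F & [0,\infty) & x_R & (x_L,\infty) \\
a_R > 0 & F^{-1} & (-\infty,\nu] & x_L & (-\infty,x_R) \\
a_R < 0 & F & [0,\nu] & x_R & (x_L,F_R^{-1}(x_L)) \\
a_R < 0 & F_L^{-1} & \R & x_L & \R
\end{array}
\]
In the last row $F_L$ and $G_L$ are regarded as kinked maps with two identical pieces. In every row $T$ maps the core into itself, and acts there as one of the contractions $F_R$ and $F_L^{-1}$. The first two basins are as stated because $F$ is increasing, with $F(x) > x$ on $(x_L,x_R)$ and $F(x) < x$ outside $[x_L,x_R]$. In the third row $F \le \nu$, points of $(x_L,0)$ move right until they land in $[0,\nu]$, and $(-\infty,x_L]$ maps into itself. So the basin is $\{ x \mid F(x) > x_L \}$, as stated.

The first two rows give (ii), and supply $q^+$ and $q^-$ respectively. The last two rows give (iii), with $q^-$ supplied by the last row and $q^+ = p$.
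\end{proof}

\begin{proof}[Proof of Theorem \ref{th:pd}]~
\step{1}{Choose the coefficients.}
Since $0 < a_L a_R < 1$, the map $f_R \circ f_L$ has a locally unique fixed point $u_L = O(\mu)$. Its multiplier $\xi$ is a $C^1$ function of $\mu$ with $\xi(0) = a_L a_R$. For $\mu > 0$ let
\begin{equation}
s_R = \lambda_R, \qquad s_L = \rho \lambda_R, \qquad
t = \frac{(s_L s_R - 1)^2 - (\xi-1)^2}{4 \nu s_R (1+s_R)}.
\label{eq:pdCoeffs}
\end{equation}
As in the previous proof, $t$ has a finite limit $t_0$ as $\mu \to 0^+$. For $\mu \le 0$ let
\begin{equation}
s_L = 1 - \sqrt{(1-\lambda_L)^2 + 4 \nu t_0}, \qquad s_R = \frac{s_L}{\rho}, \qquad t = t_0.
\label{eq:pdCoeffs2}
\end{equation}
This defines a fitted normal form with slope ratio $\rho$.

\step{2}{Obtain the conjugacy for $\mu \le 0$.}
Here $F$ is decreasing with $F(0) \le 0$, so its fixed point is $x_L \le 0$, and $F(\R_R) \subset \R_L$. Thus $F^2$ is made up of $F_L \circ F_L$, $F_L \circ F_R$, and $F_R \circ F_L$. These are contractions, so $\R$ is a core for $F$, and likewise for $G$. By \eqref{eq:quad} and \eqref{eq:pdCoeffs2} the multiplier $m$ of the fixed point $y_L \le 0$ of $G_L$ satisfies $(m-1)^2 = (\lambda_L-1)^2$. Both $m$ and $\lambda_L$ are negative, so they are equal, and Corollary \ref{co:two} gives (i).

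\step{3}{Identify the basins for $\mu > 0$.}
Let $\hat F = F_R \circ F$ and $\hat G = G_R \circ G$. These are increasing kinked maps with slope ratio $\rho$, whose slopes are below $1$ on the left and above $1$ on the right. Both $\hat F(0)$ and $\hat G(0)$ equal $(1+a_R)\nu + O(\mu^2)$, so they are negative and their ratio is $1 + O(\mu)$. It follows that the fixed points of $\hat F$ are $u_L < 0$ and $x_R > 0$, that $\R_L$ is a core for $\hat F$, and that the basin of $u_L$ is $(-\infty,x_R)$. Also every point of $(u_L,x_R]$ tends to $x_R$ under $\hat F^{-1}$.

The map $F$ exchanges the two sides of $x_R$, so $F^2 = \hat F$ on $(-\infty,x_R]$. Hence $u_L$ and $u_R = F(u_L)$ form a period-two orbit that attracts $\R \setminus \{x_R\}$, and the basin of $x_R$ under $F^{-1}$ is $(u_L,u_R)$. The same holds for $G$ with $y_R$, $v_L$, and $v_R$.

\step{4}{Obtain the conjugacies for $\mu > 0$.}
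The interval $[0,\nu]$ is a core for $F^{-1}$ and $G^{-1}$, which act there as the contractions $F_R^{-1}$ and $G_R^{-1}$. Since $s_R = \lambda_R$, Corollary \ref{co:two} gives the conjugacy $(u_L,u_R) \to (v_L,v_R)$.

Next, $v_L$ is a fixed point of
\[
g_R(g_L(y)) = \nu(1+s_R) + s_L s_R y + s_R t y^2.
\]
By \eqref{eq:quad} and \eqref{eq:pdCoeffs} its multiplier $m$ satisfies $(m-1)^2 = (\xi-1)^2$. Both $m$ and $\xi$ are less than $1$, so they are equal. Corollary \ref{co:two} applied to $\hat F$ and $\hat G$ now gives $h : (-\infty,x_R) \to (-\infty,y_R)$, near-identity on $\R_L$, with $h \circ F^2 = G^2 \circ h$. On $(x_R,\infty)$ define $h = G_R^{-1} \circ h \circ F_R$, which is an increasing diffeomorphism onto $(y_R,\infty)$. Then $h \circ F = G \circ h$ holds to the right of $x_R$ by definition, and to the left of $x_R$ because there
\[
h \circ F = G^{-1} \circ h \circ F^2 = G \circ h.
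\]
Finally, $q^-$ is given by \eqref{eq:q}. Since $F_R(p) = a_R p + O(p^2)$ lies in $\R_L$, where $h$ is near-identity, we also have
\[
q^+ = h(p) = \frac{h(F_R(p)) - \nu}{s_R} = p + O(p^2). \qedhere
\]
\end{proof}

The square root in \eqref{eq:pdCoeffs2} is a small correction to \cite{GlSi24}, where $s_L = \lambda_L$ is used for $\mu < 0$. The multiplier of $y_L$ is $s_L + 2 t y_L$, so that choice matches $\lambda_L$ only when $t = 0$.

\section{Discussion}
\label{sec:disc}

The proof clarifies the role of the quadratic term. By Lemma \ref{le:basin}, a piecewise-linear map is an exact model on the basin of any one of the fixed points, and its two slopes are determined by the multiplier and the slope ratio. Two coexisting basins generally call for two different models. The coefficient $t$ lets a single map carry both, and it can be written down explicitly because $g_L$ and $g_R \circ g_L$ are both quadratic. The formulas involve only first derivatives of $f$, and their limits at $\mu = 0$ need only one more, which is why piecewise-$C^2$ is enough.

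Differentiability at the switching point and its preimages never had to be checked separately, since $H$ is the integral of a continuous positive function. Similarly the bound \eqref{eq:bound} needed no estimate beyond the Lipschitz constant of $\phi$. We have not addressed the further questions raised in \cite{GlSi24}, namely smooth dependence of the conjugacy on $\mu$, bifurcations that create chaos, and maps in more than one dimension.

\end{document}
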